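\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}\newcommand{\cC}{\mathcal C}
\newcommand{\w}{\omega}\newcommand{\e}{\varepsilon}
\newcommand{\uL}{\overline\Lambda}\newcommand{\lL}{\underline\Lambda}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp integrability for the quenched free energy]{Sharp Integrability Conditions for the Quenched Free Energy of Random Walks in Random Potentials}
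\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk on $\Z^d$ with an arbitrary finite set of steps in an ergodic random potential. The quenched free energy exists and is given by an entropy formula and a cocycle formula as soon as the repulsive part of the potential lies in the Lorentz space $L^{d,1}$. No mixing is required. For directed walks with bounded attractive part, $L^{d-1,1}$ is enough. Both conditions are optimal. Under finite range of dependence and for $d\ge2$, the limit and the entropy formula need no assumption on the repulsive part if the attractive part has $d$ moments, and no assumption at all for i.i.d.\ site weights. Process-level quenched large deviations follow. In particular they hold for every elliptic i.i.d.\ random walk in random environment in dimension $d\ge2$, with no moment condition.
\end{abstract}
\maketitle

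\section{Introduction}
Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY} proved that the quenched free energy of a random walk in a random potential exists, gave two variational formulas for it, and deduced a process-level large deviation principle (LDP). Their hypothesis trades moments of the potential against mixing of the environment. This paper determines how much integrability is needed.

\subsection{The model}
Let $\cR$ be a finite set of steps that generates $\Z^d$ as a group. This loses no generality, provided $d\ge1$ is understood as the rank of the group generated by the steps. Under $P_0$, with expectation $E_0$, the walk $X_n$ starts at $0$ and has i.i.d.\ steps $Z_k$ that are uniform on $\cR$. We call $\cR$ \emph{directed} if there is a vector $\hat u$ with $\hat u\cdot z>0$ for all nonzero $z\in\cR$.

The environment $\w$ is drawn from a probability space $(\Omega,\mathfrak S,\P)$ with an ergodic measure-preserving action $(T_x)_{x\in\Z^d}$, and $\mathfrak S$ is countably generated. Fix $\ell\ge0$ and a measurable function $g:\Omega\times\cR^\ell\to\R$. The potential of \cite{RSY} is $V=-g$. The quenched partition function is
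\[\cZ_n=E_0\Big[\exp\sum_{k=0}^{n-1}g(T_{X_k}\w,Z_{k+1,k+\ell})\Big],\qquad Z_{i,j}=(Z_i,\dots,Z_j).\]
The attractive and repulsive parts are the functions $g^+$ and $g^-$ on $\Omega$ given by
\[g^\pm(\w)=\max_{s\in\cR^\ell}\max\{\pm g(\w,s),0\}.\]

\begin{example}[Site weights]\label{ex:site}
Take $\Omega=\R^{\Z^d}$ with i.i.d.\ coordinates, $\ell=0$ and $g(\w)=\w_0$. For directed $\cR$ this is the usual directed polymer.
\end{example}

\begin{example}[Random walk in random environment, RWRE]\label{ex:rwre}
Let $(\pi_z(\w))_{z\in\cR}$ be a strictly positive probability vector. Under $P_0^\w$ the walk jumps from $x$ to $x+z$ with probability $\pi_z(T_x\w)$. This is the case $\ell=1$, $g(\w,z)=\log\pi_z(\w)$.
\end{example}

\subsection{Results}
A random variable $W\ge0$ belongs to the Lorentz space $L^{k,1}$ if $\int_0^\infty\P(W>t)^{1/k}\,dt<\infty$. Thus $L^{1,1}=L^1$, and $L^p\subset L^{k,1}\subset L^k$ for $p>k$.

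Theorem \ref{main} gives the almost sure limit of $n^{-1}\log\cZ_n$ and its variational description. For a general ergodic environment it asks only that $g^-\in L^{d,1}$. If $\cR$ is directed and $g$ is bounded above, it asks that $g^-\in L^{d-1,1}$, which in $1+1$ dimensions is plain integrability. Theorem \ref{sharp} shows that these are the exact thresholds: any tail that violates them dominates the tail of a potential for which the limit does not exist. It also shows that the lower threshold needs both of its extra assumptions.

With finite range of dependence and $d\ge2$, it suffices that \emph{one} of $g^+$, $g^-$ has $d$ moments. The other can have any law. Example \ref{ex:site} needs no hypothesis whatsoever (Corollary \ref{site}). Sections \ref{sec:ldp} and \ref{sec:rwre} contain the resulting LDPs.

We do not allow $g=-\infty$. The cocycle formula involves integrable cocycles, and we prove it only when $g^-\in L^1$.

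\subsection{Earlier work}
Theorem 2.3 of \cite{RSY} assumes that $|g|$ is in the class $\cL$ defined below. For $d\ge2$ and a general ergodic environment, the only condition on the law that ensures this is boundedness. For local functions of an i.i.d.\ field, $p>d$ moments suffice, and the case $p=d$ is left open in \cite[Appendix A]{RSY}. If every site can be reached from every other, $p>d$ moments suffice without mixing \cite{RS11}, \cite[Remark 2.7]{RSY}. Class $\cL$ remains the hypothesis in later work on the general model \cite{RS14,GRS,JNR}. It is imposed on one side only in \cite{JNR} and in the cocycle theorem \cite[Theorem B.3]{JR}.

For i.i.d.\ weights, Vargas \cite{Vargas} obtained the directed polymer free energy from integrability and a lattice animal condition. Martin \cite{Martin} noted that a first moment of the negative part is enough in last-passage percolation. Mourrat \cite{Mourrat} proved a level 1 LDP for simple random walk in a nonnegative i.i.d.\ potential without moments, and allows infinite potentials. Hard obstacles for directed walks are treated in \cite{GGM,FJ}. Finiteness of the limit is a separate question, which we do not address; see \cite{GGN,BSV}. For multidimensional RWRE, the quenched LDPs known to us assume uniform ellipticity \cite{Varadhan,CDRRS} or at least $d$ moments of $\log\pi$ \cite{Zerner,RS11,RSY}.

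Several ideas come from elsewhere. The space $L^{d,1}$ is that of the cocycle ergodic theorem of Boivin and Derriennic \cite{BD} and of the undirected shape theorems \cite{Boivin,Bjorklund}. We use a one-sided, directed form of the underlying Morrey inequality. Gaining a dimension by selecting a good hypersurface is a device from regularity theory, used for random conductances in \cite{BS}. Applying subadditivity only between well-connected points is standard in percolation \cite{CD,GGM}. Appendix \ref{app:clean} uses the decomposition of a sparse random set into islands from \cite{DRS}, which goes back to G\'acs.

\medskip
\noindent\emph{Conventions.} The norm is Euclidean, $B_r$ is the lattice ball of radius $r$, and $R=\max_{z\in\cR}|z|$. A path is \emph{admissible} if its steps are in $\cR$. The set of sites reachable from $0$ in at most $n$ steps is $D_n$, and $\cC$ is the convex cone generated by $\cR$. For a function $W$ on $\Omega$ we write $W(x)=W(T_x\w)$. We say $W$ has \emph{finite range} if, for some $r$, the restrictions of this field to any two sets at distance more than $r$ are independent. Constants $C,c$ change from line to line. We use the multiparameter ergodic theorem in the following form, obtained by approximating balls with finitely many dilated boxes.
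\begin{itemize}
\item[(E)] If $U\in L^1$, then a.s., for all $A,\e>0$, the average of $U(u)$ over $|u-x|\le\e n$ tends to $\E U$ uniformly in $|x|\le An$.
\end{itemize}

\section{Variational formulas for the free energy}\label{sec:var}
Let $\Omega_\ell=\Omega\times\cR^\ell$, with elements $\eta=(\w,s)$, and let $\bar\P$ be the product of $\P$ and the uniform measure. The move $z\in\cR$ acts by $S_z(\w,z_{1,\ell})=(T_{z_1}\w,(z_{2,\ell},z))$, with $S_z=T_z$ if $\ell=0$. A kernel $q$ moves $\eta$ to $S_z\eta$ with probability $q(\eta,z)$. For a probability vector $q$ on $\cR$ put $I(q)=\sum_zq(z)\log(|\cR|q(z))$. For a probability measure $\mu$ on $\Omega_\ell$ let
\[H(\mu)=\inf\Big\{\int I(q(\eta,\cdot))\,\mu(d\eta):\ \mu\text{ is invariant for }q\Big\}\quad\text{if }\mu\ll\bar\P,\]
and $H(\mu)=\infty$ otherwise. Let $\cK$ be the $L^1(\bar\P)$-closure of the gradients $F(\eta,z)=h(S_z\eta)-h(\eta)$ of bounded measurable $h$. By \cite[Lemma C.3]{RSY} this is the class of cocycles used there. The two variational expressions are
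\[H^\#(g)=\sup_{\mu,\;c>0}\{E^\mu[g\wedge c]-H(\mu)\},\qquad
K(g)=\inf_{F\in\cK}\ \operatorname*{ess\,sup}_\eta\ \log\sum_{z\in\cR}\frac{e^{g(\eta)+F(\eta,z)}}{|\cR|}.\]
An integrable $W\ge0$ is in class $\cL$ if for each nonzero $z\in\cR$
\[\lim_{\e\to0}\varlimsup_{n\to\infty}\max_{x\in D_n}\frac1n\sum_{0\le i\le\e n}W(x+iz)=0\quad\text{a.s.}\]

\begin{theorem}\label{main}
Assume one of the following.
\begin{itemize}
\item[(a)] $g^-\in L^{d,1}$.
\item[(b)] $d\ge2$, $\cR$ is directed, $g$ is bounded above, and $g^-\in L^{d-1,1}$.
\item[(c)] $d\ge2$, $g^-\le W$ and $g^+\le W'$, where $W$ and $W'$ are finite, each has finite range, and at least one of them is in $L^d$.
\item[(d)] $g^-\in\cL$.
\end{itemize}
Then $\Lambda(g)=\lim_n n^{-1}\log\cZ_n$ exists a.s., is a constant in $(-\infty,\infty]$, and equals $H^\#(g)$. If $g^-\in L^1$, which is automatic except in \textup{(c)}, then also $\Lambda(g)=K(g)$.
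\end{theorem}

Case (d) is included so that the theorem contains \cite[Theorem 2.3]{RSY}.

\begin{corollary}\label{site}
In Example \ref{ex:site} with $d\ge2$, the conclusions of Theorem \ref{main} hold for every law of $\w_0$ on $\R$.
\end{corollary}

\begin{theorem}\label{sharp}
Let $d\ge2$, $\ell\ge1$, and let $\xi\ge0$ be a finite random variable. Assume one of the following.
\begin{itemize}
\item[(i)] $\xi\notin L^{d,1}$.
\item[(ii)] $\xi\notin L^{d-1,1}$.
\item[(iii)] $\xi\notin L^{d,1}$ and $\cR$ is not directed.
\end{itemize}
Then there is a nonlocal function $g$ of an i.i.d.\ environment such that $\P(\max_s|g(\w,s)|>t)\le P(\xi>t)$ for all $t\ge0$, and a.s.
\[\varliminf n^{-1}\log\cZ_n\le0<1\le\varlimsup n^{-1}\log\cZ_n.\]
In cases \textup{(ii)} and \textup{(iii)}, $g$ can be taken bounded above.
\end{theorem}

\begin{remark}
The exponent $d$ in (c) is also optimal. Let $\w_x\ge0$ be i.i.d.\ with $\E\w_0<\infty=\E\w_0^d$, and let $g(\w,z)=\w_z-\w_0$. Taking $F=-g$ gives $K(g)\le0$, while $\varlimsup n^{-1}\log\cZ_n=\infty$ by the second Borel--Cantelli lemma. Corollary \ref{site} fails for $d=1$: take $\cR=\{1\}$ and Cauchy weights.
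\end{remark}

Theorem \ref{sharp} is proved in Appendix \ref{app:sharp}. The plan for Theorem \ref{main} is as follows. The lower bound by $H^\#(g)$ holds for every $g$ (Lemma \ref{lower}). For the upper bound it is enough that paths cannot travel far through sites where the partition function is abnormally large (Lemma \ref{exit}). A site is not of this kind if typical sites can be reached from it cheaply. We find the cheap routes by averaging over paths in cases (a), (b) and (d), and by percolation in case (c).

We take one inequality from \cite{RSY}:
\begin{equation}\label{KH}
K(g)\le H^\#(g)\quad\text{if }g^-\in L^1.
\end{equation}
Lemma 2.12 there gives this for integrable $g$ that are bounded above. Lemma 2.14 there says that $K$ is lower semicontinuous on $L^1$, which extends it to all $g\in L^1$. If $g^+\notin L^1$, the choice $\mu=\bar\P$ shows that $H^\#(g)=\infty$.

For fixed $\w$ we work on the graph of \emph{states} $\sigma=(x,s)\in\Z^d\times\cR^\ell$. The state $\sigma$ stands for $(T_x\w,s)$ and has position $x$. It has one outgoing edge for each move $S_z$. Any two states have a common descendant, because each point of $\Z^d$ is a difference of two sums of steps. So the graph is connected when orientations are ignored. Let $\cZ_m(\sigma,\sigma')$ be the sum of $|\cR|^{-m}\exp\sum_{k<m}g(\sigma_k)$ over paths $\sigma=\sigma_0,\dots,\sigma_m=\sigma'$, and let $\cZ_m(\sigma)=\sum_{\sigma'}\cZ_m(\sigma,\sigma')$.

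\begin{lemma}\label{01}
Let $A\subset\Omega_\ell$ be measurable, and suppose $\eta\in A$ whenever $S_z\eta\in A$ for some $z$. Then $\bar\P(A)\in\{0,1\}$.
\end{lemma}
\begin{proof}
We have $1_A\ge1_A\circ S_z$, and $\bar\P$ is invariant for the uniform kernel, so equality holds a.e. Hence $1_A$ is a.s.\ constant on the state graph, and ergodicity applies.
\end{proof}

Since $g$ is finite, it follows that the upper and lower limits of $n^{-1}\log\cZ_n(\sigma)$ are a.s.\ constants $\uL$ and $\lL$ that do not depend on $\sigma$. As $\cZ_n$ is the average of $\cZ_n((0,s))$ over $s$, we get $\varlimsup n^{-1}\log\cZ_n=\uL$ and $\varliminf n^{-1}\log\cZ_n\ge\lL$.

The next lemma removes the integrability assumption from \cite[Lemma 2.15]{RSY}. Write $\Sigma_n\phi$ for the sum of $\phi$ over the first $n$ states of a path, and $E_\eta$ for expectation under the uniform kernel started at $\eta$.

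\begin{lemma}\label{lower}
Let $g$ be bounded above, let $\phi:\Omega_\ell\to\R^k$ be bounded and measurable, and let $\e>0$. For every $\mu$ and $\bar\P$-a.e.\ $\eta$,
\[\varliminf n^{-1}\log E_\eta\big[e^{\Sigma_ng};\,|\Sigma_n\phi-nE^\mu\phi|<\e n\big]\ge E^\mu g-H(\mu).\]
In particular, by truncation, $\lL\ge H^\#(g)$ for every $g$.
\end{lemma}
\begin{proof}
Put $Y_n(\eta,\alpha,\e)=E_\eta[e^{\Sigma_ng};|\Sigma_n\phi-n\alpha|<\e n]$ and $L=\varliminf n^{-1}\log Y_n$. Let $\mathcal A$ be the closed set of $(\alpha,\beta)$ such that $L(\cdot,\alpha,\e)\ge\beta$ a.e.\ for all $\e>0$. We have $L(\eta,\alpha,\e')\ge L(S_z\eta,\alpha,\e)$ for $\e'>\e$. So, by Lemma \ref{01}, $(\alpha,\beta)\in\mathcal A$ as soon as for each $\e$ the inequality $L(\cdot,\alpha,\e)\ge\beta-\e$ holds on a non-null set.

We may assume $\mu\ll\bar\P$, $E^\mu g>-\infty$, and that $\mu$ is invariant for a kernel $q$. Let $Q$ be the law of the stationary $q$-chain and its moves, and put $\psi(\eta,z)=g(\eta)-\log(|\cR|q(\eta,z))$. This function is $Q$-integrable. By Birkhoff's theorem $n^{-1}(\Sigma_n\phi,\Sigma_n\psi)$ converges to a random vector $\Xi$ with mean $(E^\mu\phi,\,E^\mu g-\int I(q)\,d\mu)$. It suffices to show that this mean is in $\mathcal A$.

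Let $(\alpha,\beta)$ be in the support of the law of $\Xi$, let $(\alpha',\beta')\in\mathcal A$, and let $0<t<1$. Fix $\e>0$ and put
\[D=\{\eta:\ Y_n(\eta,\alpha',\e)\ge e^{n(\beta'-\e)}\text{ for all }n\ge n_0\}.\]
For large $n_0$ the event $\{|\Xi-(\alpha,\beta)|<\e,\ \eta_0\in D\}$ has positive $Q$-probability. On it the visits to $D$ have positive asymptotic frequency, so the first visit $\tau$ after time $tn$ satisfies $\tau/n\to t$. Let $A_n$ be the event that $|\tau/n-t|\le\theta$, $|\Sigma_\tau\phi-\tau\alpha|<\e\tau$ and $\Sigma_\tau\psi>\tau(\beta-\e)$. Then $\varliminf Q_\eta(A_n)>0$ on a set of positive $\mu$-measure. For small $\theta$ and large $n$, a change of measure up to time $\tau$ gives
\[Y_n(\eta,t\alpha+(1-t)\alpha',2\e)\ge E^{Q_\eta}\big[e^{\Sigma_\tau\psi}\,Y_{n-\tau}(\eta_\tau,\alpha',\e);A_n\big]\ge Q_\eta(A_n)\,e^{n(t\beta+(1-t)\beta'-2\e)}.\]
Thus $t(\alpha,\beta)+(1-t)(\alpha',\beta')\in\mathcal A$. The same argument with $\tau=n$ shows $(\alpha,\beta)\in\mathcal A$. By induction $\mathcal A$ contains the convex hull of the support of $\Xi$. Being closed, it contains the mean.
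\end{proof}

We turn to the upper bound. Fix $\sigma_*=(0,s_*)$. For $\lambda\in\R$ define
\[a(\sigma)=\sup_{m\ge0}\{\log\cZ_m(\sigma_*,\sigma)-\lambda m\}.\]
Appending a path $\sigma_0,\dots,\sigma_k$ shows that
\begin{equation}\label{append}
a(\sigma_0)\le a(\sigma_k)+\sum_{i<k}\big(|\lambda|+\log|\cR|-g(\sigma_i)\big).
\end{equation}
We will also need the loop bound
\begin{equation}\label{loop}
\cZ_m(\sigma,\sigma)\le e^{\lambda m}\quad\text{for all $m$ and $\sigma$.}
\end{equation}

\begin{lemma}\label{exit}
Assume \eqref{loop} holds a.s. Suppose that for each $\delta>0$, with positive probability, the following is true for all large $n$. Every self-avoiding path of states $\sigma_0,\dots,\sigma_k$ with positions in $D_n$, and with $a(\sigma_i)>\delta n$ for $1\le i\le k$, satisfies $\sum_{i<k}(1+g^+(\sigma_i))\le\delta n$. Then $\uL\le\lambda$.
\end{lemma}
\begin{proof}
By \eqref{loop}, $a(\sigma_*)=0$. Cut an $n$-step path from $\sigma_*$ at the last time $m$ at which its state $\sigma$ has $a(\sigma)\le\delta n$. Given $m$ and $\sigma$, the initial parts have total weight at most $e^{\lambda m+\delta n}$.

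By loop erasure, the rest consists of a self-avoiding path $\sigma=\sigma_0,\dots,\sigma_k$ as in the hypothesis, with a closed path inserted at each of $\sigma_1,\dots,\sigma_k$. Given $k\le\delta n$, the self-avoiding paths have total weight at most $e^{\delta n}$. The lengths of the closed paths add up to $n-m-k$ and can be chosen in at most $\binom nk$ ways. For each choice their total weight is at most $e^{\lambda(n-m-k)}$. Hence
\[\cZ_n(\sigma_*)\le Cn^{d+1}e^{\lambda n+(2+|\lambda|)\delta n}\sum_{k\le\delta n}\binom nk.\]
Since $\uL$ is constant, we can let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{cocycle}
Let $\lambda>K(g)$. Then a.s.\ \eqref{loop} holds, and for all $A,\e>0$ the number of $y\in B_{An}$ with $\max_sa(y,s)>\e n$ is $o(n^d)$.
\end{lemma}
\begin{proof}
Choose $F\in\cK$ with $\sum_z|\cR|^{-1}e^{g(\eta)+F(\eta,z)}\le e^\lambda$ a.e. As a limit of gradients, $F$ has a.s.\ zero signed sum around every cycle of the state graph. So $F(\sigma,z)=f(S_z\sigma)-f(\sigma)$ for a random function $f$ with $f(\sigma_*)=0$. Iteration gives $\cZ_m(\sigma,\sigma')\le e^{\lambda m+f(\sigma)-f(\sigma')}$. This proves \eqref{loop} and $a\le-f$.

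Given $\theta>0$, choose a bounded $h$ whose gradient is within $\theta$ of $F$ in $L^1$. By connectedness there is $U\ge0$ with $\E U\le C\theta$ such that $f-h$ differs by at most $U(x)$ between $(x,s)$ and $(x',s')$ whenever $|x-x'|\le1$. Summing along the paths $\pi_y$ of Appendix \ref{app:aux} and using \eqref{count},
\[n^{-d}\sum_{y\in B_n}\max_s|f(y,s)|\le C\|h\|_\infty+C\sum_{u\in B_n}(1+|u|)^{1-d}U(u).\]
Apply the ergodic theorem on dyadic shells. The right side is eventually at most $C\theta n$. Since $\theta$ is arbitrary, the left side is $o(n)$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{upper1}
Under \textup{(a)}, \textup{(b)} or \textup{(d)}, $\uL\le K(g)$.
\end{lemma}
\begin{proof}
Let $\lambda>K(g)$. We verify the hypothesis of Lemma \ref{exit}. In this proof let $W=1+\sum_{u\in D_\ell}g^-\circ T_u$, which inherits the assumption made on $g^-$. The \emph{cost} of an admissible path is the sum of $W$ over its sites. If such a path leads from $x$ to $y$, then from $(x,s)$ we can take the steps $s$ and then the steps of the path. By \eqref{append},
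\[a(x,s)\le C\cdot\text{cost}+\max_{u\in D_\ell,\,s'}a(y+u,s').\]
Fix linearly independent $b_1,\dots,b_d\in\cR$ and write $j\cdot b=\sum j_ib_i$. Let $\rho=\lfloor\e n\rfloor$. Constants below do not depend on $\e$, and $n$ is large. Suppose $x\in D_n$ is joined to each point $x+j\cdot b$, $j\in\{0,\dots,\rho\}^d$, by an admissible path, and these paths have average cost $\bar c$. Half of them cost at most $2\bar c$. By Lemma \ref{cocycle}, one of those ends at a point $y$ for which the maximum above is at most $\e n$. Therefore
\begin{equation}\label{escape}
a(x,s)\le C\bar c+\e n\quad\text{for all }s.
\end{equation}

Under (a), Lemma \ref{morrey} with $k=d$, together with (E), gives $\bar c\le C\e n$ for every $x\in D_n$. Under (d), take $j_1$ steps $b_1$, then $j_2$ steps $b_2$, and so on; then $\bar c/n$ is uniformly small when $\e$ is small. In both cases no state with position in $D_n$ has $a>\delta n$.

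Assume (b). A self-avoiding path of states uses each position at most $|\cR|^\ell$ times. So a path with at least $C\rho$ states passes through distinct sites $x_0,\dots,x_\rho\in D_n$ whose successive differences are nonzero steps. Directedness gives $|x_\rho-x_0|\ge c\rho$. Hence some coordinate in the basis $b$, say the last, takes at least $c\rho$ different values on these sites. We thus get $c\rho$ sites $x$ of the path for which the slices
\[\{x+j\cdot b:\ j\in\{0,\dots,\rho\}^{d-1}\times\{0\}\}\]
are disjoint. All of these slices lie in one ball of radius $C\rho$.

Let $\Phi$ be given by Lemma \ref{morrey} with $k=d-1$. By (E), both $\Phi(W)$ and $W$ sum to at most $C\rho^d$ over the ball. So $\Phi(W)$ sums to at most $C\rho^{d-1}$ over one of the slices. From the corresponding site $x$, the points of that slice are reached at average cost $C\rho$. Continue from each of them with up to $\rho$ steps $b_d$. These segments are disjoint, so they add at most $\rho^{1-d}\cdot C\rho^d$ to the average cost. By \eqref{escape}, $a(x,s)\le C\e n$ for all $s$.

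Thus, for $\e$ a small multiple of $\delta$, the paths in Lemma \ref{exit} have at most $C\e n$ states. Since $g^+$ is bounded, the hypothesis of that lemma holds.
\end{proof}

When $g^-$ is not integrable we cannot use \eqref{KH}. Instead we build invariant measures from point-to-point polymer measures.

\begin{lemma}\label{flow}
Let $g$ be bounded above and $\lambda\ge H^\#(g)$. Let $A\subset\Omega$, and let $y:A\to\Z^d$ and $m:A\to\Z_+$ be measurable. Assume that $\w\mapsto T_{y(\w)}\w$ preserves $\P|_A$, that $\E[m;A]<\infty$, and that $Y=\cZ_m((0,s),(y,s))$ is positive on $A$. Then $\E[\log Y-\lambda m;A]\le0$.
\end{lemma}
\begin{proof}
We may assume $\E[m;A]>0$. Let $\Pi_\w$ be the probability measure on paths obtained by normalizing the terms of $Y$. Let $\eta_k\in\Omega_\ell$ correspond to the $k$th state, and let $q_k$ be the conditional law of the next move given the first $k$ moves. The chain rule for entropy gives
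\[\log Y=E^{\Pi_\w}\sum_{k<m}\big(g(\eta_k)-I(q_k)\big).\]
Normalize $\E[E^{\Pi_\w}\sum_{k<m}\delta_{(\eta_k,q_k)};A]$ to a probability measure. Let $\mu$ be its first marginal and $q(\eta,\cdot)$ the conditional mean of its second coordinate. Then $\mu\ll\bar\P$. For bounded $h$, the integral of $qh-h$ against $\mu$ telescopes to a multiple of $\E[h(T_y\w,s)-h(\w,s);A]=0$. So $\mu$ is invariant for $q$. By convexity of $I$,
\[\E[\log Y;A]\le\E[m;A]\,\big(E^\mu g-H(\mu)\big)\le\lambda\,\E[m;A].\qedhere\]
\end{proof}

The percolation input is the next lemma, proved in Appendix \ref{app:clean}.

\begin{lemma}\label{clean}
Let $d\ge2$ and $g^-\le W$, where $W$ is finite and has finite range. Let $v$ be a unit vector in the interior of $\cC$, and let $0<p<1$. There are constants $\kappa,C>0$ and an event $G$, determined by the field $W$, with $\P(G)\ge p$ and the following a.s.\ properties. Call $x$ \emph{clean} if $T_x\w\in G$.
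\begin{itemize}
\item[(i)] Suppose $x,y$ are clean, $|y-x|\ge C$, and the direction $(y-x)/|y-x|$ is within $\kappa$ of $v$. Then for all $s,s'$ there is a path from $(x,s)$ to $(y,s')$ of length at most $C|y-x|$ on which $g\ge-C$.
\item[(ii)] For each $\gamma>0$ and all large $n$, every admissible path in $B_{Rn}$ with no clean site has diameter at most $n^\gamma$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{low}
In the setting of Lemma \ref{clean}, let $\lambda>\min\{K(g),H^\#(g)\}$. Then \eqref{loop} holds a.s. For each $\delta>0$, with positive probability, the origin is clean and for all large $n$ we have $a(x,s)\le\delta n$ for every clean $x\in D_n$ and every $s$.
\end{lemma}
\begin{proof}
Fix $\e>0$. Apart from \eqref{loop}, it suffices to prove the following on a non-null subset of $G$. For all large $n$ and all $x\in D_n$ there is a clean $y$ with
\begin{equation}\label{target}
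|y-x-\e nv|\le\kappa\e n/2\quad\text{and}\quad a(y,s_*)\le\e n.
\end{equation}
Indeed, Lemma \ref{clean}(i) and \eqref{append} then give $a(x,s)\le C\e n$ for clean $x$, with $C$ independent of $\e$. If $\lambda>K(g)$, both \eqref{loop} and \eqref{target} follow from Lemma \ref{cocycle} and (E).

Let $\lambda>H^\#(g)$. Apply Lemma \ref{flow} to $g\wedge c$, with $y=0$, a constant $m$, and $A$ the event that $Y>e^{\lambda m}$. It shows that $\P(A)=0$. Letting $c\to\infty$ proves \eqref{loop}.

The set $\{\zeta+\e v:\zeta\in\cC,\,|\zeta|\le R\}$ is a compact subset of the interior of $\cC$. Cover it by balls of radius $\kappa\e/4$ with nonzero rational centers $\zeta_1,\dots,\zeta_J$ in the interior of $\cC$. Apply Lemma \ref{clean} in the direction of each $\zeta_j$ to get events $G_j$ of probability at least $1-p/(2J)$. Then $G_*=G\cap G_1\cap\dots\cap G_J$ has positive probability.

Fix $j$ and a long lattice vector $u$ in the direction of $\zeta_j$. On $G_*$ let $\tau_k$ be the successive return times to $G_*$ under $T_u$. The induced map $\theta=T_{\tau_1u}$ preserves $\P|_{G_*}$, and $\tau_1$ is integrable by Kac's lemma. The sequence $a_k=a(\tau_ku,s_*)$ satisfies $a_{k+i}\ge a_k+a_i\circ\theta^k$. By Lemma \ref{clean}(i) there is a path from $\sigma_*$ to $(\tau_ku,s_*)$ of length at most $C_j\tau_k$ on which $g\ge-C_j$.

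Let $A\subset G_*$ be $\theta$-invariant. Apply Lemma \ref{flow} to $g\wedge c$, with $y=\tau_ku$ and with $m$ chosen to maximize $\log Y-\lambda m$ over $m\le N\vee C_j\tau_k$. This maximum is bounded below by a fixed multiple of $-\tau_k$, and it increases to $a_k$ as $c,N\to\infty$. So $\E[a_k;A]\le0$. By Kingman's theorem $a_k/k$ converges a.s.\ and in $L^1$ to a $\theta$-invariant limit, and this limit must be nonpositive. Also $\tau_k/k$ has a finite positive limit.

Hence, a.s.\ on $G_*$, there are clean sites $y=n\zeta_j+o(n)$ with $a(y,s_*)\le o(n)$. Since $D_n\subset\cC\cap B_{Rn}$, this proves \eqref{target}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lower}, $H^\#(g)\le\lL$. Under (a), (b) or (d), Lemma \ref{upper1} and \eqref{KH} give $\uL\le K(g)\le H^\#(g)$. The common value is at least $-\E g^-$, as $\mu=\bar\P$ shows. Case (c) with $W\in L^d$ reduces to (d) by Lemma \ref{Ld}(i).

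Assume (c) with $W'\in L^d$, and let $\lambda>\min\{K(g),H^\#(g)\}$. On the event of Lemma \ref{low}, a path as in Lemma \ref{exit} has no clean site after its first. By Lemma \ref{clean}(ii) its diameter is at most $n^\gamma+R$, for any fixed $\gamma>0$. It uses each site at most $|\cR|^\ell$ times, so $\sum_i(1+g^+(\sigma_i))=o(n)$ by Lemma \ref{Ld}(ii). Lemma \ref{exit} now gives
\[\uL\le\min\{K(g),H^\#(g)\}\le H^\#(g)\le\lL.\]
So the limit exists and equals $H^\#(g)\le K(g)$. If $g^-\in L^1$, then \eqref{KH} gives equality. Finally, joining successive clean sites on a lattice ray produces an infinite path on which $g\ge-C$. So the limit is not $-\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{site}]
If $\w_0^+\in L^d$, case (c) applies. Otherwise, by Lemma \ref{lower}, it is enough to show that $K(g)=H^\#(g)=\infty$. Suppose instead that $\lambda>\min\{K(g),H^\#(g)\}$ for some real $\lambda$. Use Lemma \ref{clean} with $W=\w_0^-$ and $p>\P(\w_0<0)$.

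By (E), the clean sites $x$ with $W(x)=0$ and with direction within $\kappa$ of $v$ have positive density. Given the field $W$, their weights are i.i.d.\ with infinite $d$th moment. By the second Borel--Cantelli lemma, for every $B$, infinitely many of them have $\w_x\ge B|x|$. For such $x$, (E) provides a clean $y$ with $|y|\le C|x|$ to which Lemma \ref{clean}(i) connects $x$. If the origin is clean, the path from $0$ through $x$ to $y$ shows that $y\in D_{C|x|}$ and $a(y)\ge(B-C)|x|$. For large $B$ this contradicts Lemma \ref{low}.
\end{proof}

\section{Large deviations for the polymer measures}\label{sec:ldp}
Now let $\Omega$ be a separable metric space with its Borel $\sigma$-algebra. Let $Q_n^\w$ be the probability measure with density $e^{\Sigma_ng}/\cZ_n$ relative to $P_0$. For $\ell\le k\le\infty$ define the empirical measure $R_n^k=n^{-1}\sum_{i<n}\delta_{(T_{X_i}\w,Z_{i+1,i+k})}$. Let $\mathcal U$ be the separable space of functions on $\Omega_\ell$ that are uniformly continuous for a fixed totally bounded metric. A weak LDP consists of the lower bound for open sets and the upper bound for compact sets.

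\begin{theorem}\label{ldp}
Assume one of \textup{(a)--(d)}, and $\Lambda(g)<\infty$. For a.e.\ $\w$ the laws $Q_n^\w\{R_n^\ell\in\cdot\}$ satisfy the weak LDP with convex rate function
\[I_\ell(\mu)=\sup_{\phi\in\mathcal U}\{E^\mu\phi-\Lambda(g+\phi)\}+\Lambda(g).\]
This is the lower semicontinuous regularization of
\[J(\mu)=\inf_{c>0}\{H(\mu)-E^\mu[g\wedge c]\}+\Lambda(g).\]
The laws $Q_n^\w\{R_n^\infty\in\cdot\}$ satisfy the weak LDP with rate function $\sup_{\ell\le k<\infty}I_k(\mu|_{\Omega_k})$.
\end{theorem}
\begin{proof}
We follow \cite[Section 3]{RSY}. Each of (a)--(d) is preserved when a bounded function is added to $g$ and when $\ell$ is increased. So a.s.\ the limits $\Lambda(g+\phi)$ exist for all $\phi\in\mathcal U$. The upper bound with rate $I_\ell$ follows from \cite[Theorem 4.5.3]{DZ}.

The weak topology has a countable base of sets $\{\nu:|E^\nu\phi-\alpha|<\e\}$, where $\phi$ has finitely many components in $\mathcal U$. Lemma \ref{lower}, applied to $g\wedge c$, therefore gives the lower bound with rate $J$, and hence with its regularization. The entropy formula says that $\Lambda(g+\phi)-\Lambda(g)=\sup_\mu\{E^\mu\phi-J(\mu)\}$. Since $H$ is convex \cite[Section 2]{RSY}, so is $J$. Thus its regularization is its double convex dual $I_\ell$.

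The $I_k$ increase along the projections, and the projective limit theorem for weak LDPs \cite[Theorem B.1]{RSY} gives the last statement.
\end{proof}

\section{Random walk in random environment}\label{sec:rwre}
In Example \ref{ex:rwre}, $g\le0$ and $\Lambda(g)=-\log|\cR|$. The measures $Q_n^\w$ and $P_0^\w$ agree on the first $n$ steps. They can thus be coupled so that $R_n^k$ differs by at most $k/n$ in total variation, and the same LDPs hold for both. On a compact $\Omega$ a weak LDP is a full one. With the contraction principle we obtain the following.

\begin{corollary}
Let $\P$ be an ergodic measure on the compact space of fields of probability vectors on $\cR$, with $\pi_z>0$ a.s.\ for all $z\in\cR$. Put $W=\max_z|\log\pi_z|$ and assume one of the following.
\begin{itemize}
\item[(a)] $W\in L^{d,1}$.
\item[(b)] $d\ge2$, $\cR$ is directed, and $W\in L^{d-1,1}$.
\item[(c)] $d\ge2$ and the environment has finite range of dependence.
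\end{itemize}
Then for a.e.\ $\w$ the laws of $R_n^\infty$ and of $X_n/n$ under $P_0^\w$ satisfy full LDPs with deterministic convex rate functions.
\end{corollary}

\appendix
\section{Auxiliary lemmas}\label{app:aux}
For $j\in\Z^k$ fix a coordinatewise monotone nearest-neighbor path $\pi_j$ from $0$ to $j$ that stays within a bounded distance of the segment $[0,j]$. If $i\in\pi_j$ and $|j|\le\rho$, then $j$ is within $C\rho/(1+|i|)$ of a ray through $i$. Therefore
\begin{equation}\label{count}
\#\{j:|j|\le\rho,\ i\in\pi_j\}\le C\rho^k(1+|i|)^{1-k}\qquad(\rho\ge1).
\end{equation}

\begin{lemma}\label{morrey}
Let $0\le W\in L^{k,1}$ and let $b_1,\dots,b_k$ be independent steps. There is $\Phi\ge0$ with $\E\Phi(W)<\infty$ such that a.s., for all $x$ and all integers $\rho\ge1$,
\[\rho^{-k}\sum_j\sum_{i\in\pi_j}W(x+i\cdot b)\le C\rho\Big(1+\rho^{-k}\sum_i\Phi\big(W(x+i\cdot b)\big)\Big),\]
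where $i$ and $j$ range over $\{0,\dots,\rho\}^k$.
\end{lemma}
\begin{proof}
Let $p(t)=\P(W>t)$ and $\Phi(w)=\int_0^wp(t)^{1/k-1}dt$. Then $\E\Phi(W)=\int p(t)^{1/k}dt<\infty$. Let $N(t)$ be the number of $i$ with $W(x+i\cdot b)>t$. The sum of $(1+|i|)^{1-k}$ over any $N$ points of $\Z^k$ is at most $CN^{1/k}$. So by \eqref{count} the left side is at most $C\int N(t)^{1/k}dt$. Now use $N^{1/k}\le A+NA^{1-k}$ with $A=\rho\,p(t)^{1/k}$, and integrate over the $t$ with $p(t)>0$.
\end{proof}

Part (i) of the next lemma settles the case $p=d$ of \cite[Lemma A.4(c)]{RSY}.

\begin{lemma}\label{Ld}
Let $d\ge2$, and let $0\le W\in L^d$ have finite range $r$. Then \textup{(i)} $W\in\cL$, and \textup{(ii)} a.s.\ $\max_{x\in B_{Rn}}\sum_{|u-x|\le n^{1/(5d)}}W(u)=o(n)$.
\end{lemma}
\begin{proof}
(i) Let $S_n$ be a sum of $n$ independent copies of $W$, and let $c>\E W$. The Baum--Katz theorem \cite{BK} gives $\sum_nn^{d-2}P(S_n>cn)<\infty$. By monotonicity, $\sum_j2^{j(d-1)}P(S_{2^j}>c2^{j+1})<\infty$.

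Partition the lines in direction $z$ into segments of $2^j$ points. The sum of $W$ over a segment splits into boundedly many sums of independent terms. For fixed $A$, only $O(2^{j(d-1)})$ segments meet $B_{A2^j}$. By Borel--Cantelli, for large $j$ all of their sums are at most $C2^j$, with $C$ independent of $A$. Choosing $2^{j-1}\le\e n<2^j$ bounds the upper limit in the definition of $\cL$ by $C\e$.

(ii) By monotonicity it suffices to treat dyadic $n$, with a constant factor in the radius. The expected number of pairs of sites in $B_{Cn}$, at a distance in $(r,Cn^{1/(5d)}]$ and both with $W>n^{3/4}$, is $O(n^{d+1/5-3d/2})$. This is summable over dyadic $n$, so eventually there is no such pair. Each sum is then at most $Cn^{1/5+3/4}+C\max_{B_{Cn}}W$. The maximum is $o(n)$ because $W\in L^d$.
\end{proof}

\section{Proof of Lemma \ref{clean}}\label{app:clean}
Choose $\kappa\le1/10$ so that the ball of radius $3\kappa$ about $v$ lies in $\cC$.

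\emph{Step 1: following a curve.} For large $k_0$, every lattice point of $k_0\sum_{z\in\cR}z+\cC$ is a sum of steps. Indeed, write it as $\sum_z(k_0+t_z)z$ with $t_z\ge0$. The fractional parts of the $t_z$ contribute one of finitely many lattice points, and each of these is an integer combination of steps with coefficients at least $-k_0$.

Now let $c:[0,T]\to\R^d$ be a Lipschitz curve between lattice points $x$ and $y$, with $|c'-v|\le2\kappa$. Cut $[0,T]$ into intervals with lengths between $T_0$ and $2T_0$, and round the values of $c$ at the cuts to lattice points. If $T_0$ is a large constant, each increment is a sum of boundedly many steps, and the first $\ell$ of them can be prescribed. So there is $C_1$ with this property: if $T\ge C_1$, then for all $s,s'$ some path from $(x,s)$ to $(y,s')$ has length at most $C_1T$ and stays within $C_1$ of the curve.

\emph{Step 2: islands.} Let $r$ be the range of $W$. Put
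\[\alpha_0=C_1+2r+R,\qquad\beta_k=(400/\kappa)2^k\alpha_k,\qquad\alpha_{k+1}=10\beta_k.\]
Then $\log\beta_k=O(1+k^2)$. Let $E_0=\{x:W(x)>M\}$ and
\[E_{k+1}=\{x\in E_k:\ \alpha_k<|x-y|\le\beta_k\text{ for some }y\in E_k\}.\]
The event $\{x\in E_k\}$ depends only on $W$ within distance $\alpha_k/5$ of $x$. So $p_k=\P(0\in E_k)$ satisfies $p_{k+1}\le(3\beta_k)^dp_k^2$. Since $\sum2^{-k}\log\beta_k<\infty$, this gives $p_k\le(C_2p_0)^{2^k}$ with $C_2$ independent of $M$. Take $M$ so large that $C_2p_0\le1/e$.

Almost surely $E_0$ is the union of the sets $I_k=E_k\setminus E_{k+1}$. Each $I_k$ splits into \emph{islands} of diameter at most $\alpha_k$ at mutual distance more than $\beta_k$. Let $N_k$ be the closed $\beta_k/5$-neighborhood of $I_k$, and let $G=\{0\notin\bigcup_kN_k\}$. Then $\P(G^c)\le\sum(3\beta_k)^dp_k$, which is at most $1-p$ for large $M$.

\emph{Step 3: proof of \textup{(i)}.} Let $T=|y-x|$ and $u=(y-x)/T$, and let $w$ be a unit vector orthogonal to $u$. Consider the curves $c(t)=x+tu+\varphi(t)w$ with $\varphi(0)=\varphi(T)=0$ and $|\varphi'|\le\kappa$. By Step 1 it suffices to find one at distance at least $2\alpha_k$ from $I_k$ for every $k$. Since $x$ is clean, there is $k_1$ such that all these curves are farther than $3\alpha_k$ from $I_k$ for $k>k_1$.

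Start from $\varphi=0$ and treat $k=k_1,\dots,0$ in turn. For each island $I\subset I_k$ that comes within $3\alpha_k$ of the current curve, pick $t_I$ with $\dist(c(t_I),I)\le3\alpha_k$ and add to $\varphi$ the tent
\[20\alpha_k\big(1-10|t-t_I|/\beta_k\big)^+.\]
On the support of this tent, both the old and the new curve are within $23\alpha_k+0.11\beta_k<\beta_k/5$ of $I$. So the tents of one stage are disjoint, they do not move the clean endpoints, and they do not bring the curve near another island of $I_k$. The slopes added in all stages sum to at most $\sum_k200\alpha_k/\beta_k=\kappa$.

The island $I$ lies within $4\alpha_k$ of the old point $c(t_I)$. The new point $c(t)$ differs from that old point by at least $7\alpha_k$: in direction $u$ if $|t-t_I|\ge7\alpha_k$, and in direction $w$ otherwise. So after stage $k$ the curve is at distance at least $3\alpha_k$ from $I_k$. Later stages move it by at most $20\sum_{j<k}\alpha_j\le\alpha_k$. This proves (i).

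\emph{Step 4: proof of \textup{(ii)}.} We claim that an admissible path in $N_0\cup\dots\cup N_k$ has diameter at most $\beta_k$. Put $\beta_{-1}=0$ and argue by induction. Between visits to $N_k$ the path moves at most $\beta_{k-1}+2R<3\beta_k/5$. So it meets the neighborhood of at most one island of $I_k$, and its diameter is at most $\alpha_k+2\beta_k/5+2(\beta_{k-1}+R)\le\beta_k$.

Take $k=\lfloor(\log n)^{1/3}\rfloor$, so that $\beta_k=n^{o(1)}$. The probability that $B_{Rn}$ meets $N_j$ for some $j>k$ is at most $\sum_{j>k}(3Rn+3\beta_j)^de^{-2^j}$. This is summable in $n$, and (ii) follows.\qed

\section{Proof of Theorem \ref{sharp}}\label{app:sharp}
Let $k=d-1$ in case (ii) and $k=d$ otherwise. If $k\ge2$, we may replace the tail of $\xi$ by its minimum with $t^{-k}$. By Cauchy condensation $\xi$ stays outside $L^{k,1}$, and now $E\xi<\infty$.

Fix independent steps $b_1,\dots,b_d$, and write $x=x_1b_1+x'$ with $x'$ in the span of $b_2,\dots,b_d$. For $\phi:\Z^d\to\R$ let $|\nabla\phi|(x)=\max_{z\in\cR}|\phi(x+z)-\phi(x)|$. For $0<\zeta\le1$ put
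\[Y=\{-Nb_1-j\cdot b:\ j\in\Z_+^d,\ j_1<N,\ j_i<\zeta N\text{ for }i\ge2\}.\]

\emph{Step 1: patterns.} We show that there is $C_0=C_0(\cR)$ with the following property. For each $A\ge1$ there is $A_*\in[A,\infty]$, finite in cases (ii) and (iii), such that for all $\e,\zeta$ there are arbitrarily large $N$ and finitely supported $\phi\ge0$ satisfying:
\begin{itemize}
\item[(P1)] $\#\{\phi>0\}\le\e|Y|$, and $\#\{|\nabla\phi|>t\}\le\e|Y|P(\xi>t)$ for all $t\ge0$.
\item[(P2)] $\phi(0)\ge AN/2$, and each point of $Y$ is joined to $0$ by an admissible path, with length in $[N,C_0N]$, on which the increments of $\phi$ are at most $A_*$.
\end{itemize}
Let $C_1$ be a large multiple of $A$, and let $\beta>0$ be small. Put $r(t)=\beta P(\xi>C_1t)^{1/k}$. Since $\xi\notin L^{k,1}$, there is $M$ with $\int_0^Mr(t)\,dt=1$. Define
\[\Psi(u)=\int_0^M(r(t)-u)^+dt\qquad(u\ge0).\]
This function is convex and nonincreasing, with $\Psi(0)=1$ and $\Psi=0$ on $[\beta,\infty)$. Moreover $-\Psi'(u)>t$ implies $t<M$ and $u<r(t)$. In all three cases $\phi$ will vanish on $\{x_1\le-N\}$, and the paths in (P2) first go to $-Nb_1$ inside this half-space, using the steps $b_i$.

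In case (i) take $\phi(x)=AN\Psi(|x|/N)$ and $A_*=\infty$, and continue with steps $b_1$. If $|\nabla\phi|(x)>t$, then $t<C_1M$ and $|x|\le\beta NP(\xi>t)^{1/d}+R$. For large $N$ there are at most $C\beta^dN^dP(\xi>t)$ such $x$. So (P1) holds for small $\beta$.

In case (ii) take $\phi(x)=A(N-|x_1|)^+\Psi(|x'|/N)$ and $A_*=A$, and continue with steps $b_1$. The gradient vanishes outside the tube $|x_1|\le N+C$, $|x'|\le\beta N+C$. Inside it,
\begin{equation}\label{tube}
|\nabla\phi|(x)\le CA\big(1-\Psi'((|x'|-C)^+/N)\big).
\end{equation}
For $t\ge C_1$ and large $N$, at most $C\beta^{d-1}N^dP(\xi>t)$ sites have $|\nabla\phi|>t$. For $t<C_1$ use the volume $C\beta^{d-1}N^d$ of the tube and $P(\xi>C_1)>0$. Again (P1) holds for small $\beta$.

In case (iii) we modify the pattern $\phi_0$ of case (i) along a winding path. There is a loop of nonzero steps \cite[Corollary A.2]{RSY}, hence a nonzero step $e$ and an admissible path $\varpi$ from $0$ to $-e$. Relabel the basis so that $b_1$ is not parallel to $e$. Fix a large integer $q=q(\cR)$, and let $N$ be a multiple of $2q$. An \emph{excursion of width $w$} consists of $w$ steps $e$, then $q$ steps $b_1$, then $w$ copies of $\varpi$, then $q$ steps $b_1$.

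Go from $-Nb_1$ to $0$ through the points $y_j=(2qj-N)b_1$. Between $y_j$ and $y_{j+1}$ use an excursion of width $\lceil(\phi_0(y_{j+1})-\phi_0(y_j))/A\rceil$. The widths add up to at most $2N$, so the length is at most $CN$. The path stays within a distance depending only on $\varpi$ of a zigzag whose legs are parallel to $e$ and spaced by $qb_1$. So, for large $q$, two visits to the same site are at most $q'=q'(\cR)$ time units apart.

Interpolate the values $\phi_0(y_j)$ linearly in time along the path. The increments of this sequence lie in $[0,A]$. At a site of the path let $\phi$ be the interpolated value at the first visit, and elsewhere let $\phi=\phi_0$. Then (P2) holds for large $N$, with $A_*=(q'+1)A$. We have changed $O(N)$ values, by amounts bounded independently of $N$. Since $d\ge2$ and $\xi$ is unbounded, (P1) survives for large $N$.

\emph{Step 2: the environment.} Let $A=2C_0(3+\log|\cR|)$. If $k\ge2$, put $\zeta_j=1$ and $\theta=1$. If $k=1$, put $\zeta_j=2^{-j}$ and let $\theta$ be a small constant. We choose patterns $\phi_j$, with parameters $\e_j,\zeta_j,N_j,Y_j$ and $N_j\to\infty$, one after another. After choosing $\phi_j$, pick an integer
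\[m_j\ge C_0N_j+j\max_{i\le j}\max\phi_i,\]
and require of the later patterns that $|B_{Rm_j}|\sum_{i>j}\e_i\le2^{-j}$. We also require $\sum\e_j\le1$ and, if $k\ge2$, $E\xi\sum\e_j\le1$.

Let $\w_{u,j}$, for $u\in\Z^d$ and $j\ge1$, be independent Bernoulli variables with means $\theta/|Y_j|$. The vectors $\w_u=(\w_{u,j})_j$ are i.i.d. Define
\[h(x)=\max_{u,j}\ \w_{u,j}\,\phi_j(x-u),\qquad g(\w,z_{1,\ell})=\min\{h(z_1)-h(0),A_*\}.\]
By (P1), a.s.\ only finitely many terms of the maximum are positive. An increment of $h$ lies between the smallest and the largest increment of these terms. So (P1) and a union bound give the required tail bound on $g$.

Let $\mathcal E_j$ be the event that no term of index greater than $j$ is positive anywhere in $B_{Rm_j}$. Its probability is at least $1-2^{-j}$. On $\mathcal E_j$ we have $\log\cZ_{m_j}\le\max_{B_{Rm_j}}h\le m_j/j$. Hence $\varliminf n^{-1}\log\cZ_n\le0$ a.s.

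\emph{Step 3: the upper limit.} With probability at least $\theta/2$ there is $u\in-Y_j$ with $\w_{u,j}=1$. Take the first such $u$ in a fixed order. Translating the path of (P2) gives a path $\gamma$ from $0$ to $u$ of length $n\in[N_j,C_0N_j]$. Let $h'$ be the maximum of all the other terms of index at most $j$. On $\mathcal E_j$, the sum of $g$ along $\gamma$ is at least
\[AN_j/2-h(0)-\Delta,\qquad\Delta=\sum_{i<n}\big(h'(\gamma_{i+1})-h'(\gamma_i)-A_*\big)^+.\]
Given $u$, each of the other Bernoulli variables is either zero or has its original law. So for every $x$,
\[\E\big[|\nabla h'|(x)\,\big|\,u\big]\le\sum_{i\le j}\frac\theta{|Y_i|}\sum_y|\nabla\phi_i|(y).\]
If $k\ge2$, the right side is at most $1$ by (P1), and so $\E[\Delta\,|\,u]\le C_0N_j$.

If $k=1$, we are in case (ii) with $d=2$. Steps $b_1$ contribute nothing to $\Delta$, and $\gamma$ has at most $\zeta_jN_j$ other steps. By \eqref{tube}, $\sum_y|\nabla\phi_i|(y)\le CAN_i^2$ when $N_i$ is large, while $|Y_i|\ge\zeta_iN_i^2$. Hence
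\[\E[\Delta\,|\,u]\le CA\theta N_j\sum_{i\le j}\zeta_j/\zeta_i\le C_0N_j\]
for small $\theta$.

In either case, by Markov's inequality, with probability at least $\theta/4-2^{-j}$ there is $n\in[N_j,C_0N_j]$ with
\[\log\cZ_n\ge AN_j/2-h(0)-2C_0N_j-C_0N_j\log|\cR|\ge n-h(0).\]
This happens for infinitely many $j$ with positive probability. Since $\uL$ is constant, $\uL\ge1$.\qed

\end{document}
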